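\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Px}{\mathbb{P}}
\newcommand{\Ho}{(\mathcal{H}_0)}
\newcommand{\Hi}{(\mathcal{H}_\infty)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}

\title{\bf Rigidity of the Call-Put Duality\\ for American Options with Finite Maturity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alfonsi and Jourdain proved that the perpetual American Put prices of a time-homogeneous local volatility model are the perpetual American Call prices of a dual local volatility model. They left open the case of a finite maturity $T$, where the dual volatility may depend on time and on $T$. We give a negative answer. Let the interest rate $r$ be positive and the primal volatility be smooth. If the duality holds at a single finite maturity, with a dual volatility that is time-homogeneous or real analytic, then the primal volatility is constant. When the dividend rate is at most $r$, the same holds for every smooth time-dependent dual volatility. Even among H\"older continuous functions, a non-constant volatility has no dual at short maturities, and simple examples have no dual at any finite maturity. In contrast, we construct non-constant volatilities that are their own perpetual duals.
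\end{abstract}

\section*{Introduction}

Consider an asset with local volatility $\sigma$, interest rate $r$ and dividend rate $\delta$, together with a second asset with local volatility $\eta$ for which the two rates are exchanged:
\[
dS^x_t=S^x_t\big((r-\delta)dt+\sigma(S^x_t)dW_t\big),\qquad
d\bar S^y_t=\bar S^y_t\big((\delta-r)dt+\eta(t,\bar S^y_t)dW_t\big),
\]
where $S_0^x=x$ and $\bar S^y_0=y$. When $\eta=\sigma$, Dupire's equation \cite{Dup} gives
\begin{equation}\label{euro}
E(T,x,y):=\Ex\big[e^{-rT}(y-S^x_T)^+\big]=\Ex\big[e^{-\delta T}(\bar S^y_T-x)^+\big].
\end{equation}
The corresponding American prices are
\[
P_\sigma(T,x,y)=\sup_{\tau\le T}\Ex\big[e^{-r\tau}(y-S^x_\tau)^+\big],\qquad
c_\eta(T,y,x)=\sup_{\tau\le T}\Ex\big[e^{-\delta\tau}(\bar S^y_\tau-x)^+\big].
\]
We say that $\eta$ is \emph{dual to $\sigma$ at maturity $T$} if
\begin{equation}\label{dual}
\forall x,y>0,\quad P_\sigma(T,x,y)=c_\eta(T,y,x).
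\end{equation}

A constant volatility is its own dual at every maturity \cite{MS}. This follows from a change of num\'eraire, which also applies to other scale invariant models \cite{Sch,AIK}. For local volatility models, Alfonsi and Jourdain \cite{AJ} proved that when $T=+\infty$, each continuous $\sigma$ lying between two positive constants has exactly one time-homogeneous dual of the same kind. They treated other payoffs in \cite{AJ2}, and the associated calibration problem was taken further by Ekstr\"om and Hobson \cite{EH} and by Hobson and Klimmek \cite{HK}. These four papers deal with perpetual options. For $T<\infty$, it is observed numerically in \cite{AJ} that the perpetual dual does not satisfy \eqref{dual}, and the existence of another dual, depending on time or on $T$, is left open. We know of no later answer.

In this paper we show that a finite maturity turns the existence theorem of \cite{AJ} into a rigidity theorem: under regularity assumptions, \eqref{dual} at one finite maturity characterizes the Black-Scholes model. The idea is to let $x\to\infty$. The early exercise premium of the Put then depends on the strike $y$ in a way that no dual price can depend on its spot.

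The first part sets the framework. The second and third parts describe the primal model near maturity and far out of the money. In the fourth part we obtain a necessary condition for \eqref{dual} when $\eta$ is only H\"older continuous, and we deduce that a dual does not exist in general (Theorem \ref{thm:holder}). The fifth part is an asymptotic study of Call prices for a time-dependent volatility. The sixth part contains the main result, Theorem \ref{thm:main}. It covers all $r>0$, $\delta\ge0$ and $T<\infty$, but for $\delta>r$ it requires a time-dependent dual to be analytic. In the seventh part we return to $T=+\infty$. It is proved in \cite{AJ} that, for $\delta<r$, a self-dual volatility which is analytic at the origin is constant. We show that this assumption at the origin cannot be dropped.

\section{Framework and notations}

We use two hypotheses on a volatility function $\eta:[0,T]\times\R_+^*\to\R_+^*$.

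\medskip\noindent{\bf Hypothesis $\Ho$:} {\em $\eta$ is locally H\"older continuous and lies between two positive constants.}

\smallskip\noindent{\bf Hypothesis $\Hi$:} {\em $\eta$ satisfies $\Ho$, and $(t,z)\mapsto\eta(t,e^z)$ is smooth with bounded derivatives of all orders.}

\begin{convention}
Unless otherwise stated, $r>0$, $\delta\ge0$, $0<T<\infty$, and $\sigma$ is time-homogeneous and satisfies $\Hi$. The letters $c,C$ denote positive constants. When $\delta>r$ we set $\kappa=r/\delta$.
\end{convention}

The case $r=0$ has to be excluded, since \eqref{dual} then reduces to \eqref{euro}.

We use the following standard facts \cite{BL,JLL,EJS}. Under $\Ho$, American prices are continuous. Before maturity they are $W^{1,2}_{p,\rm loc}$ solutions of the usual obstacle problem for every $p<\infty$, so the smooth fit principle, the comparison principle and the early exercise premium formula hold. They lie between the Black-Scholes prices associated with the bounds of the volatility. The Put is exercised if and only if $x\le x^*(T,y)$, where $cy\le x^*(T,y)<y$ and $x^*$ is nonincreasing in $T$. In the Black-Scholes model, $x^*(0+,y)=\min(1,r/\delta)y$. Last, a change of num\'eraire gives
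\begin{equation}\label{num}
c_\eta(T,y,x)=xy\,P_{\check\eta}(T,1/y,1/x),\qquad \check\eta(t,y)=\eta(t,1/y),
\end{equation}
and likewise for European prices. We write $\Pi=P_\sigma-E$ for the premium of the Put.

\subsubsection*{Reduction to Brownian motion}

Let $F(x)=\int_1^x\frac{dz}{z\sigma(z)}$ and $X=F^{-1}$. Define the following functions on $\R$:
\[
g=\frac{r-\delta}{\sigma(X)},\qquad h=\frac{X''}{2X'},\qquad
\varphi(u)=\exp\int_0^u(g-h),\qquad V=r+\frac{\varphi''}{2\varphi}.
\]
The functions $g,h,V$ and all their derivatives are bounded. The process $F(S_t)$ has unit volatility and drift $g-h$, and multiplication by $\varphi$ turns its discounted generator into $\frac12\partial_u^2-V$.

\begin{remark}\label{rem:const}
If $\delta\ne r$ and $g$ is constant, then $\sigma$ is constant. The same is true if $\delta=r$ and $V$ is constant. Indeed, $\varphi$ is then proportional to $(X')^{-1/2}$, so it is a positive solution of $\varphi''=2(V-r)\varphi$ vanishing at $+\infty$. Hence $X'$ is an exponential, and so is $X$ because $X(-\infty)=0$.
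\end{remark}

For $a\in\R$ we set
\[
\pi_a(w)=\frac{\varphi(a-w)\,(X(a)-X(a-w))}{\varphi(a)X'(a)},\qquad
f_a(w)=\frac{\varphi(a-w)\,(rX(a)-\delta X(a-w))}{\varphi(a)X'(a)}.
\]
These functions grow at most exponentially. Near $0$, $\pi_a(w)=w-g(a)w^2+O(w^3)$ and $f_a(w)=g(a)+O(w)$. When $\delta=r$,
\begin{equation}\label{pi}
f_a=r\pi_a,\qquad \pi_a''=2(V(a-w)-r)\pi_a,\qquad \pi_a(w)=w+\tfrac13(V(a)-r)w^3+O(w^4).
\end{equation}
For the strike $y=X(a)$ and the spot $x=X(a-w)$, define the normalized time value
\[
W_a(s,w)=\frac{\varphi(a-w)}{\varphi(a)X'(a)}\big(P_\sigma(s,x,y)-(y-x)^+\big).
\]
Let $B$ be a Brownian motion started at $w$, $L$ its local time at $0$, and $D_t=\exp(-\int_0^tV(a-B_u)du)$. Girsanov's theorem and Tanaka's formula give
\begin{equation}\label{W}
W_a(s,w)=\sup_{\tau\le s}\Ex\int_0^\tau D_t\Big(\tfrac12dL_t-f_a(B_t)\mathbf 1_{\{B_t>0\}}dt\Big).
\end{equation}
The exercise region is $\{w\ge d_a(s)\}$, where
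\[
\boxed{d_a(s)=F(y)-F(x^*(s,y)),\qquad y=X(a).}
\]
This function is positive, bounded and nondecreasing in $s$. \emph{All the estimates of Sections \ref{sec:bd} and \ref{sec:otm} are uniform in $a$.}

\section{The exercise boundary}\label{sec:bd}

\begin{lemma}\label{lem:quad}
Fix $s>0$ and let $d=d_a(s)$. For $0\le z\le d$ and $0<\eps\le s/4$,
\[
0\le W_a(s,d-z)-W_a(s-\eps,d-z)\le C\eps z,\qquad W_a(s,d-z)=f_a(d)z^2+O(z^3).
\]
\end{lemma}

\begin{proof}
The optimal time $\tau$ in \eqref{W} is at most the hitting time of $d$, so $\Px(\tau>s/2)\le Cz$. Replacing $\tau$ by $\tau\wedge(s-\eps)$ costs at most $C\Ex[L_s-L_{s-\eps}+\eps;\tau>s/2]$, which is at most $C\eps z$ by the Markov property at time $s/2$. Thus $\partial_sW_a=O(z)$. The expansion follows from smooth fit and the equation $\frac12\partial_w^2W_a=f_a+VW_a+\partial_sW_a$ on $(0,d)$.
\end{proof}

The next lemma, and the leading term in the one after it, are due to Lamberton and Villeneuve \cite{LV} for a constant volatility and to Chevalier \cite{Ch} for a local volatility. Related expansions appear in \cite{CZ,DH}. We give proofs because we need uniformity in $a$ and, when $\delta>r$, a second term.

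\begin{lemma}\label{lem:log}
Let $\delta\le r$. Set $m=1$ if $\delta<r$ and $m=2$ if $\delta=r$. Then $d_a(s)^2\sim m\,s\log(1/s)$ as $s\to0$.
\end{lemma}

\begin{proof}
For bounded $w>0$, take $\tau=s$ in \eqref{W} for a lower bound and drop $f_a$ for an upper bound. This gives
\[
\frac{c\sqrt s}{1+w^2/s}\,e^{-w^2/2s}-Cs(w+\sqrt s)^{m-1}\le W_a(s,w)\le C\sqrt s\,e^{-w^2/2s}.
\]
The left side is positive when $w^2\le(m-\eps)s\log(1/s)$ and $s$ is small, which bounds $d=d_a(s)$ from below. On $[d-\sqrt s,d]$ we then have $\frac12\partial_w^2W_a\ge cs^{(m-1)/2}-CW_a$. So the maximum of $W_a$ on this interval is at least $cs^{(m+1)/2}$. The upper bound on $W_a$ yields $(d-\sqrt s)^2\le ms\log(1/s)+Cs$.
\end{proof}

When $\delta>r$, the boundary starts from $\kappa y$ and we centre the coordinates at that point.

\begin{lemma}\label{lem:par}
Let $\delta>r$, $a=F(\kappa y)$ and $\tilde d_a(s)=a-F(x^*(s,y))$. There is a universal constant $\alpha>0$ such that, as $s\to0$,
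\[
\tilde d_a(s)=\alpha\sqrt s+\frac{\alpha^2}{1+\alpha^2}\,g(a)\,s+o(s).
\]
\end{lemma}

\begin{proof}
Write $g=g(a)$, and let $W(s,w)=\frac{\varphi(a-w)}{\delta\varphi(a)X'(a)}(P_\sigma(s,x,y)-y+x)$ with $x=X(a-w)$. For small $w_1$, on $|w|\le w_1$,
\begin{equation}\label{obst}
\min\big(W,\ \partial_sW-\tfrac12\partial_w^2W+V(a-w)W+\pi_a\big)=0,\qquad W(0,\cdot)=0.
\end{equation}
Comparison with the Black-Scholes model gives $W(s,w_1)=0$ for small $s$. Since $\pi_a<0$ near $-w_1$, the optimal stopping representation gives $W(s,-w_1)=-s\pi_a(-w_1)+o(s)$.

Let $I_n(\xi)=\Ex[((\xi+\mathcal N)^+)^n]/n!$ with $\mathcal N$ standard normal. Then $I_n'=I_{n-1}$, $nI_n=\xi I_{n-1}+I_{n-2}$, and $s^{n/2}I_n(w/\sqrt s)$ solves the heat equation. The function $I_3-\xi I_2$ is positive at $0$ and negative at infinity. Let $\alpha>0$ be a zero of it and $A=1/I_2(\alpha)$. At $\alpha$ we have $AI_1=2\alpha$, $AI_3=\alpha$ and $AI_4=(1+\alpha^2)/4$. So the strictly convex function $Z_0=AI_3-\xi$ has a double zero at $\alpha$. For $\nu\in\R$, set
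\[
Y=(g-\nu)(\xi^2+\tfrac12)-\tfrac\nu2+B_\nu I_4,\qquad c_\nu=-\frac{Y'(\alpha)}{2\alpha},\qquad Z_1=Y+c_\nu Z_0',
\]
where $B_\nu$ is chosen so that $Y(\alpha)=0$. Then $Z_1(\alpha)=Z_1'(\alpha)=0$, and $c_\nu\to g\alpha^2/(1+\alpha^2)$ as $\nu\to0$. With $\xi=(w-c_\nu s)/\sqrt s$, define
\[
Z(s,w)=\big(s^{3/2}Z_0(\xi)+s^2Z_1(\xi)\big)\mathbf 1_{\{\xi<\alpha\}}.
\]
This function is $C^1$ for $s>0$. It is positive on $\{\xi<\alpha\}$ for small $s$ and $w$, because $|Z_1|\le C(1+|\xi|)Z_0$ there. On the same set, a direct computation gives
\[
\partial_sZ-\tfrac12\partial_w^2Z+VZ+\pi_a=-\nu(w^2+s)+O\big((w^2+s)^{3/2}\big).
\]
Moreover $Z(s,-w_1)=s(w_1+(g-\nu)w_1^2)+O(s^2)$, and $\pi_a\ge0$ on $\{\xi\ge\alpha\}$.

Fix $\nu\ne0$, take $w_1$ small, and then $s$ small. If $\nu<0$, $Z$ is a supersolution of \eqref{obst} lying above $W$ at $w=\pm w_1$. If $\nu>0$, it is a subsolution lying below $W$ there. Hence $\tilde d_a(s)\le\alpha\sqrt s+c_\nu s$ in the first case, and the reverse inequality holds in the second. We conclude by letting $\nu\to0$.
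\end{proof}

\begin{remark}\label{rem:pert}
The proof is unchanged if $\pi_a$ is replaced in \eqref{obst} by $\pi_a+O(s|w|+s^2)$. If it is replaced by $\pi_a+O(s)$, the same barriers with $|\nu|$ large give $\tilde d_a(s)=\alpha\sqrt s+O(s)$.
\end{remark}

By the last two lemmas and monotonicity in $s$, we have $\inf_af_a(d_a(s))>0$ for each $s>0$. In particular $ry>\delta x^*(s,y)$.

\begin{proposition}\label{prop:short}
If $\sigma$ is not constant, there is $T_0>0$ such that, for every $s\in(0,T_0)$, the function $a\mapsto d_a(s)$ is not constant.
\end{proposition}

\begin{proof}
If $\delta>r$, apply Lemma \ref{lem:par} to two strikes with $\sigma(\kappa y_1)\ne\sigma(\kappa y_2)$. The two values of $d_a(s)$ differ by a constant plus $(c'+o(1))s$ with $c'\ne0$.

If $\delta\le r$, we choose two points $a_1,a_2$ and label the associated objects by $1$ and $2$. Suppose that $d_1(s)=d_2(s)=d$ for some small $s$. Let $\tau$ be optimal for $W_1(s,w)$, $w<d$, so that $B\le d$ up to time $\tau$.

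For $\delta<r$, choose $g(a_1)>g(a_2)$ and $\theta\in(g(a_2)/g(a_1),1)$. For small $s$ we have $D_2\ge\theta D_1$, and $D_2f_2\le\theta D_1f_1$ on $[0,d]$. Then \eqref{W} gives $W_2\ge\theta W_1$. By Lemma \ref{lem:quad}, $f_2(d)\ge\theta f_1(d)$, which is false for small $s$.

For $\delta=r$, Remark \ref{rem:const} allows us to choose $V(a_1)>V(a_2)$. Put $V_i=V(a_i-\cdot)$. By \eqref{pi}, there is $w_1>0$ such that $V_1>V_2$ on $[-w_1,w_1]$ and $f_1>f_2$ on $(0,w_1]$. Using $\tau$ in \eqref{W} for $W_2$, and the It\^o-Tanaka formula for $W_1$, we get
\[
W_2(s,w)\ge W_1(s,w)+\Ex\int_0^\tau D_{2,t}\,(V_1-V_2)(B_t)\,W_1(s-t,B_t)\,dt .
\]
The integrand is nonnegative until $B$ hits $-w_1/2$. Suppose that this happens with a time $s'$ left. The negative part of the integrand then contributes at most $Ce^{-w_1^2/2s'}$, since $W_1\le C\Ex L_{s'}$. With probability at least $1/2$, $B$ stays within $w_1/10$ of $-w_1/2$ during a time $s'/4$. Bounding $W_1$ from below there by the European price, we see that the positive part contributes at least $ce^{-w_1^2/4s'}$. So $W_2\ge W_1$ for small $s$. Lemma \ref{lem:quad} gives $f_2(d)\ge f_1(d)$, a contradiction.
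\end{proof}

\section{Put prices far out of the money}\label{sec:otm}

Let $x=X(u)$ and $v=(u-a)/T\to+\infty$. By the Feynman-Kac formula, the heat kernel of $\frac12\partial^2-V$ is $k_t(u,a)=(2\pi t)^{-1/2}\exp(-(u-a)^2/2t+\Theta(t,u,a))$, with
\[
\Theta(t,u,a)=\log\Ex\exp\Big(-t\int_0^1V(Z_\theta)d\theta\Big),\qquad Z_\theta=a+\theta(u-a)+\sqrt t\,\beta_\theta,
\]
where $\beta$ is a standard Brownian bridge. For $t\le T$, $\Theta$ and $\partial_t\Theta$ are bounded. Let $\bar V$ denote the mean of $V$ over $[a,u]$.

\begin{lemma}\label{lem:ker}
We have $\partial_a\Theta(T,u,a)=(V(a)-\bar V+o(1))/v$.
\end{lemma}

\begin{proof}
Let $\Ex^*$ be the expectation weighted by $\exp(-T\int_0^1V(Z_\theta)d\theta-\Theta)$. Then $\partial_a\Theta=-T\Ex^*\int_0^1(1-\theta)V'(Z_\theta)d\theta$. Write $d\beta=dB-\beta\,d\theta/(1-\theta)$ and apply It\^o's formula to $(1-\theta)V(Z_\theta)$:
\[
v\,\partial_a\Theta=V(a)+\Ex^*\!\int_0^1\!\Big(\tfrac T2(1-\theta)V''-\sqrt T\beta_\theta V'-V\Big)(Z_\theta)\,d\theta+\sqrt T\,\Ex^*\!\int_0^1\!(1-\theta)V'(Z_\theta)dB_\theta .
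\]
Cut $[0,1]$ into intervals of length about $v^{-1/2}$, and freeze $\beta$ and $1-\theta$ on each of them. On such an interval, the integrals of $V'$ and $V''$ are $O(1/v)$, and the shift by $\sqrt T\beta$ changes the integral of $V$ by $O(|\beta|/v)$. So, in $L^2$, the first integral above is $-\bar V+o(1)$ and the weight is $1+o(1)$. The stochastic integral is centred and bounded in $L^2$.
\end{proof}

\begin{proposition}\label{prop:otm}
Let $N=k_T(u,a)\varphi(a)X'(a)/\varphi(u)$. In (i)--(iii), $E$ and $\Pi$ are evaluated at $(T,x,X(a))$.
\begin{enumerate}[(i)]
\item $E=Nv^{-2}\big(1-2g(a)/v+O(v^{-2})\big)$.
\item If $\delta<r$, then $\Pi/E=(g(a)+o(1))/(v\log v)$.
\item If $\delta=r$, there is a function $J$ independent of $a$, with $J(v)\sim3r/(2v^2\log v)$ and $J^{(i)}=O(J/v^i)$ for $i\le3$, such that
\[
\Pi/E=J(v)\Big(1+\big(\tfrac83V(a)+2\bar V-\tfrac{14}3r+o(1)\big)v^{-2}\Big).
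\]
\item If $\delta>r$ and $a=F(\kappa y)$, there are universal constants $c_0,c_1>0$ such that
\[
\Pi(T,x,y)=\delta c_0v^{-2}\,E(T,x,\kappa y)\,\big(1-(c_1g(a)+o(1))/v\big).
\]
In particular $\Pi(T,x,y)/E(T,x,y)=O(e^{-cv})$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $w\ge0$ and $0\le s<T$, set
\[
R(s,w)=\frac{k_{T-s}(u,a-w)}{k_T(u,a)},\qquad
\Lambda(s,w)=\frac{(vT+w)^2}{2(T-s)}-\frac{v^2T}2+\frac12\log\Big(1-\frac sT\Big).
\]
We have $R\le Ce^{-\Lambda}$ and $\Lambda\ge vw+v^2s/4$. Up to errors smaller than any power of $1/v$, the integrals below may therefore be restricted to $vw+v^2s\le\log^2v$. On this set, by Lemma \ref{lem:ker},
\[
\Lambda=vw+\tfrac12v^2s+O\big((w+vs)^2+s\big),\qquad
R=e^{-\Lambda}\big(1-(V(a)-\bar V+o(1))\,w/v+O(s)\big).
\]
The early exercise premium formula and the definition of $E$ read
\[
\Pi=N\iint_{w>d_a(s)}f_a(w)R(s,w)\,ds\,dw,\qquad E=N\int_0^\infty\pi_a(w)R(0,w)\,dw .
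\]
The second equality gives (i). For $\delta\le r$, Lemma \ref{lem:log} shows that the exercise region is $\{s\le s_a(w)\}$ with $s_a(w)\sim w^2/(2m\log(1/w))$. When $\delta<r$ we obtain $\Pi\sim Ng(a)\int s_a(w)e^{-vw}dw\sim Ng(a)/(v^3\log v)$, which is (ii).

(iii) Let $\mathcal I_a=\iint_{s\le s_a(w)}we^{-\Lambda}ds\,dw\sim3/(2v^4\log v)$. Under the probability measure obtained by normalizing this integral, $vw$ tends to the Gamma law with parameter $4$ and $v^2s$ tends to $0$, with convergence of all moments. Under the one obtained from $\int we^{-\Lambda(0,w)}dw$, $vw$ tends to the Gamma law with parameter $2$. The first two moments of these laws are $(4,20)$ and $(2,6)$. By \eqref{pi},
\[
\frac\Pi E=\frac{r\,\mathcal I_a}{\int we^{-\Lambda(0,w)}dw}\Big(1+\big(\tfrac{14}3(V(a)-r)-2(V(a)-\bar V)+o(1)\big)v^{-2}\Big).
\]
Let $J$ be the first factor for $a=0$. The bounds on its derivatives follow by differentiating under the integrals. By symmetry, it remains to prove that $\mathcal I_{a'}\le\mathcal I_a(1+o(v^{-2}))$ for all $a,a'$.

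Let $w$ be small and $s_a(w)<s<2s_a(w)$. Then $s\le w^2$, and $B\le2w$ up to the optimal time $\tau$ for $W_a(s,w)>0$. By \eqref{W} and \eqref{pi},
\[
\tfrac12\Ex L_\tau>r(1-Cw^2)\,\Ex\int_0^\tau B_t^+dt.
\]
Rescale space by $\gamma=(1+Kw^2)^{-1/2}$ and time by $\gamma^2$. The left side is multiplied by $\gamma$ and the right side by $\gamma^3$. For a large constant $K$, the rescaled stopping time thus shows that $W_{a'}(\gamma^2s,\gamma w)>0$. Hence $s_{a'}(\gamma w)\le\gamma^2s_a(w)$. As $d(\gamma w)/dw=\gamma^3$, a change of variables gives, up to negligible terms,
\[
\mathcal I_{a'}\le\iint_{s\le s_a(w)}\gamma^6we^{-\Lambda(\gamma^2s,\gamma w)}ds\,dw
=\mathcal I_a\Big(1+\big(K\,\Ex[\Gamma^3/2-3\Gamma^2]+o(1)\big)v^{-2}\Big),
\]
where $\Gamma$ has the Gamma law with parameter $4$. The expectation is $60-60=0$.

(iv) Here $\Pi=\delta N\iint_{w>\tilde d_a(s)}\pi_aR\,ds\,dw$. We insert Lemma \ref{lem:par} and divide by (i). This gives the stated expansion with $c_0=\iint_{w>\alpha\sqrt s}we^{-w-s/2}ds\,dw$ and
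\[
c_0c_1=2\int_0^\infty w(w-2)e^{-w}\big(1-e^{-w^2/2\alpha^2}\big)dw+\frac{\alpha^3}{1+\alpha^2}\int_0^\infty s^{3/2}e^{-\alpha\sqrt s-s/2}ds.
\]
The first integral is positive, because $\int_0^\infty w(w-2)e^{-w}dw=0$ and the remaining factor is increasing.
\end{proof}

\section{A necessary condition for the duality}

\begin{proposition}\label{prop:nec}
Suppose that $\eta$ satisfies $\Ho$ and is dual to $\sigma$ at maturity $T$. Then $\eta(0,\cdot)=\sigma$, and $d_a(T)$ does not depend on $a$.
\end{proposition}

\begin{proof}
Write $x^*(y)=x^*(T,y)$ and $F_0(y)=\int_1^y\frac{dz}{z\eta(0,z)}$. Extend $\eta$ continuously so that it is constant in time for $t\le0$ and for $t\ge T$. Let $\cC(t,y)$ be the price at date $t$ of the dual Call with strike $x$.

\emph{Step 1: $\log x^*$ is a bi-Lipschitz function of $\log y$.} We have
\[
P_\sigma(T,x,y)-(y-x)=\sup_{\tau\le T}\Ex\Big[e^{-r\tau}(S^x_\tau-y)^++\int_0^\tau e^{-rt}(\delta S^x_t-ry)dt\Big].
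\]
The bracket is nondecreasing in the path $S^x$ and homogeneous in $(S^x,y)$. Since $F(S^x)$ has unit volatility and a Lipschitz drift, $\partial\log S^x_t/\partial\log x\in[1/C,C]$. Therefore $x>x^*(y)$ implies $\lambda x>x^*(\lambda^Cy)$ for $\lambda<1$, and $\lambda x>x^*(\lambda^{1/C}y)$ for $\lambda>1$. The claim follows.

\emph{Step 2: $F\circ x^*-F_0$ is constant.} We use the classification of blow-up limits of Blanchet, Dolbeault and Monneau \cite{BDM}. Let $U\ge0$ solve $U_t+AU_{yy}+A_1U_y+A_2U=f\mathbf 1_{\{U>0\}}$ near a free boundary point $(t_0,y_0)$, with H\"older coefficients and $A,f>0$. Then any limit of $\eps^{-2}U(t_0,y_0+\eps z)$ as $\eps\to0$ is either $\frac f{2A}(t_0,y_0)(z^\pm)^2$ or a multiple of $z^2$.

Let $x^*$ be differentiable at $y_0$. Take $x=x^*(y_0)$, $U=\cC-(y-x)$, $t_0=0$ and $f=ry-\delta x$. By \eqref{dual} and Lemma \ref{lem:quad}, the limit is $(ry_0-\delta x)\,(F\circ x^*)'(y_0)^2\,(z^-)^2$. It is nonzero by Step 1, so it is of the first type. As $2A=y^2\eta^2$, we get $(F\circ x^*)'(y_0)=F_0'(y_0)$, and this holds for almost every $y_0$.

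\emph{Step 3: $F$ is a convex function of $F_0$.} Let $x\to\infty$ and $v=F(x)/T$. By \eqref{dual} and Proposition \ref{prop:otm},
\begin{equation}\label{first}
v^{-1}\log\big(\cC(0,y)/\cC(0,1)\big)\to F(y).
\end{equation}
Fix $y_1>1$. Extended by $0$ for $t>T$, $\cC$ is a nonnegative solution of the pricing equation on $\{y<x\}$. Harnack's inequality \cite{KS} gives $\cC(t',y_1)\le C\,\cC(t,y_1)$ for $0\le t\le t'$, with $C$ independent of large $x$. Let $\mu_x$ be the measure on $(0,T]$ such that $\mu_x((t,T])=\sup_{t'\ge t}\cC(t',y_1)$. For $y<y_1$, let $H_y$ be the hitting time of $y_1$ by $\bar S^y$. Then
\[
\cC(0,y)=\Ex\big[e^{-\delta H_y}\cC(H_y,y_1);H_y\le T\big]\asymp\int\Px(H_y\le t)\,\mu_x(dt).
\]
As $t\to0$, we have Varadhan's estimate $-2t\log\Px(H_y\le t)\to\omega(y):=(F_0(y_1)-F_0(y))^2$. To check it here, approximate $F_0$ in $C^1$ by a smooth function on a large compact interval. The image of $\bar S^y$ by this function has a bounded drift and, for small times, a volatility close to $1$, so the Dubins-Schwarz theorem applies.

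Thus $\Px(H_y\le t)$ lies between constant multiples of $e^{-(\omega(y)\pm\eps)/2t}$ on $(0,T]$, for each $\eps>0$. By \eqref{first} and the continuity of $F$, the convex functions
\[
\omega\mapsto v^{-1}\log\int e^{-\omega/2t}\mu_x(dt)-v^{-1}\log\cC(0,1)
\]
converge to $F(y)$ at $\omega=\omega(y)$. So on $(0,y_1)$, $F$ is a convex function of $\omega(y)$, or equivalently of $F_0-F_0^2/(2F_0(y_1))$. Let $y_1\to\infty$.

To conclude, note that $F-F\circ x^*$ is bounded, so $F-F_0$ is bounded by Step 2. A bounded convex function on $\R$ is constant, hence $F=F_0$. Step 2 now says that $d_a(T)$ is constant.
\end{proof}

\begin{theorem}\label{thm:holder}
Assume that $\sigma$ is not constant.
\begin{enumerate}
\item There is $T_0>0$ such that no $\eta$ satisfying $\Ho$ is dual to $\sigma$ at a maturity $T<T_0$.
\item If $\sigma$ is equal to its infimum on some interval $(0,y_0]$, one can take $T_0=+\infty$.
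\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Propositions \ref{prop:short} and \ref{prop:nec}. For the second, let $\sigma_0=\inf\sigma$, let $x_0^*$ be its exercise boundary, and suppose that $d_a(T)$ is constant. Then $x^*(T,y)/y$ is constant for $y\le y_0$. As $y\to0$, $P_\sigma(T,yx,y)/y\to P_{\sigma_0}(T,x,1)$. The uniform quadratic growth in Lemma \ref{lem:quad} then gives $x^*(T,y)/y\to x_0^*(T,1)$. Hence $x^*(T,y_0)=x_0^*(T,y_0)$.

For the strike $y_0$, consider $P_\sigma-P_{\sigma_0}\ge0$ in the continuation region of $\sigma_0$. It solves the pricing equation of $\sigma$ with the source $\frac12(\sigma^2-\sigma_0^2)x^2\partial_x^2P_{\sigma_0}$, which is nonnegative and not identically zero. So it is positive there. Lemma \ref{lem:quad} also gives $x_0^*(T-\eps,y_0)-x_0^*(T,y_0)\le C\eps$. Hopf's lemma therefore applies, and $\partial_x(P_\sigma-P_{\sigma_0})>0$ at the common boundary point. This contradicts smooth fit.
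\end{proof}

Note that any smooth positive function on a compact interval of $\R_+^*$ extends to a volatility as in the second assertion.

\section{Call prices far out of the money for a time-dependent volatility}

In this section $\eta$ satisfies $\Hi$ and is extended to all $t\in\R$ with the same properties. We use the variables $z=\log y$ and $\xi=\log x$, and we set
\[
m=1/\eta,\qquad b=\delta-r-\tfrac12\eta^2,\qquad \cL=\partial_t+\tfrac12\eta^2\partial_z^2+b\,\partial_z-\delta .
\]
Let $p(t,z;t',z')$ be the fundamental solution of $\cL$. It satisfies the classical Gaussian estimates \cite{Ar,Fr}. Let $\cC(t,z)$ be the price at date $t$ of the American Call with maturity $T$, divided by its strike $x$. It solves $\cL\cC=0$ for $z<\xi$.

The next proposition says that, up to a small error, all the derivatives of $\log\cC$ are bounded by one fixed power of $\xi$. The proof is a WKB construction, in which the strikes must be selected so as to avoid caustics. Its first step uses potentials with a bounded second derivative, as in Fujiwara's work \cite{Fu}.

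\begin{proposition}\label{prop:wkb}
There is a sequence of values $\xi\to+\infty$ with the following property. For each compact interval $I$ and each integer $N$, there are smooth functions $\Psi=\Psi_\xi(t,z)$ such that, on $\{0\}\times I$:
\begin{enumerate}[(a)]
\item $\log\cC=\Psi+O(\xi^{-N})$;
\item each derivative of $\Psi$ is $O(\xi^3)$;
\item $e^{-\Psi}\cL e^\Psi$ and each of its derivatives are $O(\xi^{-N})$.
\end{enumerate}
If $\eta$ is time-homogeneous, the same holds for the European Call along any sequence $\xi\to+\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the strikes.} In the variable $u=G(t,z)=\int_0^zm(t,z')dz'$, the process $\log\bar S$ has unit volatility and drift $\beta=\beta_0+\beta_1$. Here $\beta_0=G_t$, and $\beta_1$ is bounded with bounded derivatives in $(t,z)$. Let $B(t,u)=\int_0^u\beta$ and $\cV=\partial_tB+\frac12(\beta^2+\partial_u\beta)$. By Girsanov's theorem, the transition density from $(t,u)$ to $(t',u')$ is
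\begin{equation}\label{FK}
\frac{e^{B(t',u')-B(t,u)}}{\sqrt{2\pi(t'-t)}}\,e^{-\frac{(u'-u)^2}{2(t'-t)}}\ \Ex\exp\Big(-\int_t^{t'}\cV(s,U_s)ds\Big),
\end{equation}
where $U$ is a Brownian bridge between these points. Let $B_0=\int_0^u\beta_0$ and $\cV_0=\partial_tB_0+\frac12\beta_0^2$. The operator $\partial_t+\beta_0\partial_u$ is the time derivative at fixed $z$, so $\partial_u\cV_0=G_{tt}$. The following functions are therefore bounded:
\[
\partial_u^2\cV_0=\eta m_{tt},\qquad\partial_u^2B_0=\eta m_t,\qquad
\partial_u(\cV-\cV_0)=(\partial_t+\beta_0\partial_u)\beta_1+\beta_1\partial_u\beta+\tfrac12\partial_u^2\beta .
\]
The action of a path starting from $0$ is
\[
\cA(u)=\tfrac12\int_0^Tm^2\dot z^2dt=\int_0^T\big(\tfrac12\dot u^2+\cV_0(t,u)\big)dt-B_0(T,u_T).
\]
For a large integer $n$, let $\gamma$ minimize $\cA_n(u)=\cA(u)+(u_T-n)^2$, and define $\xi$ by $G(T,\xi)=\gamma_T$. The least action needed to reach a point is comparable to its square, so $\xi\asymp n$.

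For the norm $\|\dot u\|_2$, the gradient of $\cA_n$ is Lipschitz, uniformly in $n$. Hence $\cA_n(u)-\cA_n(\gamma)\ge c\|\nabla\cA_n(u)\|^2$. If $\zeta\in H_0^1(0,T)$, the time derivative of $\nabla\cA_n(\gamma+\zeta)$ is $\dot\zeta_t+O(\int_t^T|\zeta_s|ds)$. By Gronwall's lemma its $L^2$ norm is at least $c\|\dot\zeta\|_2$. We obtain
\begin{equation}\label{coer}
\cA(\gamma+\zeta)-\cA(\gamma)=\tfrac12\|\dot\zeta\|_2^2+\mathcal R(\zeta)\ge c_*\|\dot\zeta\|_2^2,\qquad\zeta\in H_0^1,
\end{equation}
where $\mathcal R(\zeta)=\int_0^T[\cV_0(t,\gamma+\zeta)-\cV_0(t,\gamma)-\partial_u\cV_0(t,\gamma)\zeta]dt$, and $c_*>0$ is independent of $n$. If $\eta$ is time-homogeneous, then $\cV_0=0$ and \eqref{coer} holds for every $\xi$, with $\gamma$ a straight line.

In terms of the speed $q=m\dot z$, the Euler-Lagrange equation is $\dot q=-\eta m_tq$. So the speed of $\gamma$ stays comparable to its terminal value, which we call $v$ in this proof, and $v\asymp\xi$.

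\emph{Step 2: the bridge stays close to $\gamma$.} Start the diffusion at $(0,z)$ with $z\in I$, condition it to end at $(T,\xi)$, and write it as $\gamma+\zeta$ in the variable $u$. We claim that for each $\eps>0$,
\begin{equation}\label{conc}
\Px\big(\exists t,\ |\zeta_t|>\eps(1+v(T-t))\big)\le Ce^{-c(\eps)v}.
\end{equation}
This is true for a Brownian bridge from $G(0,z)$ to $0$. By \eqref{FK} and the Cameron-Martin formula, the density of $\zeta$ with respect to that bridge is proportional to $\exp(-\mathcal R(\zeta)+O(\|\zeta\|_\infty))$. The mean of this weight is at least $c$, by Jensen's inequality. By H\"older's inequality it is enough to bound the weight in $L^{p}$ for some $p>1$.

Write $\zeta$ as an affine function plus $\zeta'+\zeta''$, where $\zeta'$ consists of the first $K$ sine modes. Since $\partial_u^2\cV_0$ is bounded, \eqref{coer} gives
\[
-\mathcal R(\zeta)\le\tfrac12(1-c_*)\|\dot\zeta'\|_2^2+C(1+\|\zeta''\|_2^2),
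\]
with $C$ independent of $K$. Now $\|\dot\zeta'\|_2^2$ is a chi-square variable independent of $\zeta''$, and $\Ex\exp(4C\|\zeta''\|_2^2)<\infty$ for a large fixed $K$. This proves the claim.

\emph{Step 3: ray coordinates.} Parametrize by $\rho=\xi-z$ the extremals that reach $(T,\xi)$ with speed $v\theta$, for $\theta$ near $1$. With $q=v\hat q$, they solve
\[
\partial_\rho t=-\frac m{v\hat q},\qquad\partial_\rho\hat q=\frac{m_t}v,\qquad(t,\hat q)|_{\rho=0}=(T,\theta).
\]
We follow them while $t\ge-1$, so that $\rho\le Cv$ and $\hat q\asymp1$. By Gronwall's lemma, $\hat q$, $v(T-t)/\rho$ and $Y:=(v/\rho)\partial_\theta t$ are bounded together with their derivatives in $\theta$. For $\rho\ge1$ all their derivatives are bounded, and $\partial_\rho Y=O(1/\rho)$.

Let us show that $Y\ge c$. For $\theta=1$, the Jacobi field $j(t)=-v^{-1}\partial_\theta u|_t=\hat q\,\partial_\theta t$ solves $\ddot j=\partial_u^2\cV_0\,j$, with $j(T)=0$ and $\dot j(T)=-1$. So $j(t)\ge(T-t)/2$ on a fixed interval $[T-\tau_0,T]$. By \eqref{coer}, the quadratic form $Q(\zeta)=\int(\dot\zeta^2+\partial_u^2\cV_0\,\zeta^2)$ is at least $2c_*\|\dot\zeta\|_2^2$ on $H_0^1$. For $0\le t\le T-\tau_0$, let $\zeta$ be $j$ minus its affine interpolant on $[t,T]$, extended by $0$. The Jacobi equation gives $Q(\zeta)\le C|j(t)|\,\|\dot\zeta\|_2$. Hence $c\le\|\dot j\|_{L^2(t,T)}\le C|j(t)|$. By continuity $j(t)\ge c(T-t)$ on $[0,T]$, that is $Y\ge c$.

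By the bounds on the derivatives of $Y$, this inequality persists for $|\theta-1|\le\eps_0$ and $t\ge0$, with a fixed $\eps_0>0$. So $(\theta,\rho)$ are coordinates on the region
\[
\Omega=\{|\theta-1|\le\eps_0,\ \rho\ge1,\ t\ge0\}
\]
of the $(t,z)$ plane. It contains $\{0\}\times I$, on which $\theta=1+O(1/v)$. In these coordinates,
\begin{equation}\label{coord}
\partial_t=\frac v{\rho Y}\partial_\theta,\qquad\partial_z=-\partial_\rho-\frac m{\rho\hat qY}\partial_\theta,\qquad\partial_t+\eta q\,\partial_z=-\eta q\,\partial_\rho .
\end{equation}
The action $A=\frac12\int_0^\rho qm\,d\rho'$ along the rays satisfies the Hamilton-Jacobi relations $\partial_zA=-qm$ and $\partial_tA=q^2/2$. Let $\cS$ be the class of functions on $\Omega$, depending on $v$, whose derivatives in $(\theta,\rho)$ of each order $\ge0$ are $O(v^\eps)$ for every $\eps>0$.

\emph{Step 4: the function $\psi_0(\theta)=(\log\cC+A)|_{\rho=1}$ belongs to $\cS$.} On $\rho=1$, let $\tau=T-t\asymp1/v$. Set $\Delta(s,w)=\int_{\xi-1}^{\xi+w}m(T-s,z)dz$ and $\Delta=\Delta(0,0)$. The ray equations show that $A-\Delta^2/2\tau$ is bounded together with its derivatives in $\theta$. So it is enough to prove that $\log R(\tau)$ and its images under the powers of $\tau\partial_\tau$ are bounded by powers of $\log(1/\tau)$, where $R(\tau)=e^{\Delta^2/2\tau}\cC(T-\tau,\xi-1)$.

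The early exercise premium formula gives
\[
\cC(T-\tau,\xi-1)=\iint_{0\le s<\tau,\ w\ge0}p(T-\tau,\xi-1;T-s,\xi+w)\,\mu(ds,dw).
\]
Here $\mu\ge0$ is the sum of the measure $(e^w-1)dw$ on $\{s=0\}$ and of $(re^w-\delta)ds\,dw$ on the exercise region. The second term is absent for the European Call. By the Gaussian bounds on $p$ and its derivatives, the contribution of $w>C_0$ to $R$ and its derivatives is exponentially small, if $C_0$ is a large constant. For $w\le C_0$, we use \eqref{FK} with the origin of $G$ moved to $\xi-1$:
\[
e^{\Delta^2/2\tau}p=(\tau-s)^{-1/2}e^{-\Xi+\Upsilon},\qquad
\Xi=\frac{\Delta(s,w)^2}{2(\tau-s)}-\frac{\Delta^2}{2\tau}\asymp\frac{w+s/\tau}{\tau-s}.
\]
The functions $((\tau-s)\partial_\tau)^i\Upsilon$, $i\ge0$, are bounded. Indeed $|\cV|\le C(1+u^2)$ and the derivatives of $\cV$ grow polynomially, so for small $\tau$ we may differentiate under the expectation. Since $\tau/(\tau-s)\le1+C\Xi$, the operator $(\tau\partial_\tau)^i$ multiplies $e^{\Delta^2/2\tau}p$ by $O((1+\Xi)^{2i})$. The part of $\mu$ on $\{s=0\}$ gives $R\ge c\tau^{3/2}$, and $R$ is bounded above. The set $\{\Xi>\log^2(1/\tau)\}$ contributes less than any power of $\tau$. As $\mu\ge0$, we get $|(\tau\partial_\tau)^iR|\le C\log^{4i}(1/\tau)R$, which proves the claim. We have also shown that
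\begin{equation}\label{low}
\cC\ge cv^{-2}\,p(\cdot\,;T,\xi)\quad\text{on }\Omega\cap\{\rho=1\}.
\end{equation}

\emph{Step 5: the approximate solution.} For $\Psi=-A+\psi$, \eqref{coord} gives
\[
e^{-\Psi}\cL e^\Psi=\eta q\,\big(-\partial_\rho\psi+\Gamma+v^{-1}\mathcal N(\partial_z\psi)\big),
\]
where
\[
\Gamma=\frac{\frac12\eta^2\partial_z(qm)+bqm-\delta}{\eta q}\in\cS,\qquad
\mathcal N(f)=\frac{\frac12\eta^2(\partial_zf+f^2)+bf}{\eta\hat q}.
\]
Starting from $\psi_0$, define $\psi_{i+1}=\psi_0+\int_1^\rho\big(\Gamma+v^{-1}\mathcal N(\partial_z\psi_i)\big)d\rho'$. Thanks to the factor $1/\rho$ in \eqref{coord}, the map $f\mapsto\partial_z\int_1^\rho f\,d\rho'$ preserves $\cS$. By induction, $\partial_z\psi_i\in\cS$, and both $\partial_z(\psi_{i+1}-\psi_i)$ and $\partial_\rho(\psi_{i+1}-\psi_i)$ belong to $v^{-i}\cS$. Take $\psi=\psi_{N+2}$. Then $\Psi\in v^2\cS$, $e^{-\Psi}\cL e^\Psi\in v^{-N-1}\cS$, and $e^\Psi=\cC$ on $\rho=1$. Since $\rho\asymp v$ on $\{0\}\times I$, (b) and (c) follow from \eqref{coord}.

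\emph{Step 6: comparison.} Start $Z=\log\bar S$ at $(0,z)$ with $z\in I$. Let $H$ be the exit time of $(t,Z_t)$ from $\Omega$, and $\mathcal G$ the event that the exit is through $\rho=1$. We show that both $\cC(0,z)$ and $e^{\Psi(0,z)}$ are close to
\[
\mathcal M=\Ex\big[e^{-\delta H}\cC(H,Z_H);\mathcal G\big]=\Ex\big[e^{-\delta H}e^{\Psi(H,Z_H)};\mathcal G\big].
\]
On $z=\xi$ we have $\cC\le1$ and $p(\cdot\,;T,\xi)\ge c$. By the strong Markov property, $\cC\le Cp(\cdot\,;T,\xi)$ for $z\le\xi$. The sides $\theta=1\pm\eps_0$ of $\Omega$ are at distance at least $c(1+v(T-t))$ from $\gamma$. So \eqref{conc} gives $0\le\cC(0,z)-\mathcal M\le Ce^{-cv}p(0,z;T,\xi)$. With \eqref{low}, it also gives $\mathcal M\ge cv^{-2}p(0,z;T,\xi)$. Thus $\cC(0,z)=\mathcal M(1+O(v^{-N}))$.

By It\^o's formula and Girsanov's theorem, $\mathcal M=e^{\Psi(0,z)}(1+O(v^{-N}))\,\mathbb Q(\mathcal G)$, where under $\mathbb Q$ the drift of $Z$ is $b+\eta q+\eta^2\partial_z\psi$ up to time $H$. By \eqref{coord}, $\theta(t,Z_t)$ then has drift $O(v^{1/2}/\rho)$ and volatility $O(1/\rho)$. In $\Omega$ we have $\rho\ge c(1+v(T-t))$. The total drift is therefore $o(1)$ and the quadratic variation is $O(1/v)$. The exponential martingale inequality gives $\mathbb Q(\mathcal G)\ge1-Ce^{-cv}$, and (a) follows.
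\end{proof}

\section{Rigidity of the duality}

\subsection{The main result}

\begin{theorem}[Rigidity]\label{thm:main}
Let $r>0$, $\delta\ge0$ and $0<T<\infty$. Let $\sigma$ be time-homogeneous and satisfy $\Hi$. The three assertions below are equivalent.
\begin{enumerate}
\item The function $\sigma$ is constant.
\item Some time-homogeneous $\eta$ satisfying $\Ho$ is dual to $\sigma$ at maturity $T$.
\item Some $\eta$ satisfying $\Hi$ and real analytic on $[0,T]\times\R_+^*$ is dual to $\sigma$ at maturity $T$.
\end{enumerate}
If $\delta\le r$, they are also equivalent to:
\begin{enumerate}
\item[4.] Some $\eta$ satisfying $\Hi$ is dual to $\sigma$ at maturity $T$.
\end{enumerate}
\end{theorem}

By \eqref{num}, the duality between primal Calls and dual Puts is \eqref{dual} for $\check\sigma$ and $\check\eta$, with $r$ and $\delta$ exchanged. One of the two problems always falls under the last assertion, which gives the following statement for all rates.

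\begin{corollary}
Let $r,\delta\ge0$ with $r+\delta>0$. If at some finite maturity the American Puts and the American Calls of $\sigma$ each admit a dual volatility satisfying $\Hi$, then $\sigma$ is constant.
\end{corollary}

\subsection{Proof of the main result}

The first assertion implies the others, with $\eta=\sigma$. Conversely, let $\eta$ be dual to $\sigma$. Proposition \ref{prop:nec} gives $\eta(0,\cdot)=\sigma$. In case 2 this means $\eta=\sigma$, so $\eta$ satisfies $\Hi$ in all cases.

We first normalize $\eta$ by a change of clock. Define $\vartheta$, $\lambda$ and $\tilde\eta$ by $\vartheta(0)=0$ and
\[
\vartheta'(t)=\frac{\eta(t,e^{\lambda(t)})^2}{\sigma(1)^2},\qquad\lambda(t)=(\delta-r)(t-\vartheta(t)),\qquad
\vartheta'(t)\,\tilde\eta(\vartheta(t),y)^2=\eta(t,ye^{\lambda(t)})^2 .
\]
Then $\bar S_t=e^{\lambda(t)}\tilde S_{\vartheta(t)}$, where $\tilde S$ follows the dual model with volatility $\tilde\eta$. This volatility satisfies $\Hi$ on $[0,\vartheta(T)]$, with $\tilde\eta(0,\cdot)=\sigma$ and $\tilde\eta(\cdot,1)=\sigma(1)$. It equals $\sigma$ in case 2 and is analytic in case 3. The theorem is thus a consequence of the next two lemmas.

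\begin{lemma}\label{lem:jet}
If $\delta\le r$, then $\sigma$ is constant. If $\delta>r$, then $\partial_t^j\tilde\eta(0,\cdot)=0$ for all $j\ge1$.
\end{lemma}

\begin{lemma}\label{lem:last}
If $\delta>r$ and $\tilde\eta=\sigma$, then $\sigma$ is constant.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:jet}]
We use the variable $a=F(y)$, and primes denote derivatives in $a$. Let $\chi=\tilde\eta^2/\sigma^2$, so that $\chi(0,\cdot)=\chi(\cdot,0)=1$. A positive function $\sqrt{X'}e^\Psi$ solves the dual pricing equation for $\tilde\eta$ if and only if
\begin{equation}\label{logpde}
\partial_t\Psi=-\tfrac12\chi\,(\Psi''+\Psi'^2-h^2+h')+g(\Psi'+h)+\delta .
\end{equation}
Differentiating \eqref{logpde} repeatedly expresses $\partial_t^M\Psi(0,\cdot)$ as a polynomial $H_M[\Psi]$ in $\Psi',\Psi'',\dots$ at time $0$. It has degree $M+1$ and smooth coefficients in $a$. Let $K_M$ be the same polynomial for $\chi\equiv1$.

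Let $j\ge1$ be the least integer such that $\chi_j:=\partial_t^j\chi(0,\cdot)\not\equiv0$, and $M=j+8$. If there is no such $j$, take $M=8$; then $H_M=K_M$. The function $\chi_j$ is bounded, nonzero and vanishes at $0$, so it is not a polynomial.

Fix a compact interval of values of $a$. Let $x=e^\xi\to\infty$ along the sequence that Proposition \ref{prop:wkb} provides for $\eta$, and set $v=F(x)/T$. We apply this proposition, with $N$ large in terms of $M$, to the American Call for $\eta$ and to the European Call for $\sigma$. In the first case, the function
\[
(\vartheta(t),a)\mapsto\Psi_\xi(t,\log X(a)+\lambda(t))-\delta(t-\vartheta(t))-\tfrac12\log X'(a)
\]
solves \eqref{logpde} up to $O(v^{-N})$, with derivatives. Call $\Psi^A$ its value at time $0$, and define $\Psi^E$ likewise in the second case, where $\vartheta(t)=t$. By (b) and (c),
\begin{equation}\label{small}
H_M[\Psi^A]=O(v^3),\qquad K_M[\Psi^E]=O(v^3).
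\end{equation}
By (a), \eqref{euro} and \eqref{dual},
\[
D:=\Psi^A-\Psi^E=\log(1+\Pi/E)+O(v^{-N}),
\]
with $\Pi$ and $E$ evaluated at $(T,x,X(a))$. Additive constants do not affect $H_M$ or $K_M$, and we omit them. Proposition \ref{prop:otm} shows that $\Psi^A$ and $\Psi^E$ are $va+O(1)$.

We shall use the Landau-Kolmogorov inequalities in the following form. If a function is $O(v^{-k})$ on an interval and each of its derivatives is $O(v^3)$, then each of its derivatives is $O(v^{-k+o(1)})$.

\emph{Effect of the time dependence.} In the computation of $H_M$, each time derivative that falls on $\chi$ lowers the degree by one. So $H_M-K_M$ has degree at most $M+1-j$. Its part of that degree comes from the equation $\partial_t\Psi=-\frac12\chi\Psi'^2$. At $\Psi=va$ it equals $\partial_t^MZ(0,\cdot)$, where $\partial_tZ+vZ'=-\frac12v^2\chi_jt^j/j!$ and $Z(0,\cdot)=0$. Hence
\begin{equation}\label{time}
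H_M[\Psi^A]-K_M[\Psi^A]=-\tfrac12v^2(-v\partial_a)^{M-1-j}\chi_j+o(v^{M+1-j}).
\end{equation}

\emph{Effect of the premium.} If $\delta>r$, then $D=O(v^{-N})$ by Proposition \ref{prop:otm}(iv), so $K_M[\Psi^A]-K_M[\Psi^E]=O(1)$. If $j$ existed, \eqref{small} and \eqref{time} would give $\chi_j^{(7)}=0$ on every compact interval. This is impossible, which proves the lemma in this case.

Now let $\delta\le r$. By Proposition \ref{prop:otm}, applied with $v-a/T$ in place of $v$, we can write $D=D_1+D_2$ with $D_2=\eps(\zeta+o(1))$ and:
\begin{itemize}
\item if $\delta<r$: $\zeta=g$, $\eps=1/(v\log v)$ and $D_1=0$;
\item if $\delta=r$: $\zeta=V$, $\eps=8J(v)/(3v^2)\asymp1/(v^4\log v)$, and $D_1$ is a polynomial of degree at most $2$ with coefficients $O(v\eps)$.
\end{itemize}
In the second case, $D_1$ comes from the Taylor expansion of $J(v-a/T)$, and we have used that $\bar V$ varies by $O(1/v)$ with $a$. We claim that
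\begin{equation}\label{prem}
K_M[\Psi^A]-K_M[\Psi^E]=(-v\partial_a)^MD_2+(\text{polynomial of degree}\le2)+o(v^M\eps).
\end{equation}
The top degree part of $K_M$ comes from $\partial_t\Psi=-\frac12\Psi'^2$, so its linearization at $va$ is $(-v\partial_a)^M$. All the other terms containing $D_2$ are $O(v^{M-1+o(1)}\eps)$. It remains to treat $K_M[\Psi^E+D_1]-K_M[\Psi^E]$ when $\delta=r$. In that case $g=0$, so $K_M$ differs by terms of degree at most $M-1$ from the polynomial $K_M^0$ associated with $\partial_t\Psi=-\frac12(\Psi''+\Psi'^2)$. Moreover $\Psi^E=q+O(1/v)$ with $q=va-a^2/2T$, by Lemma \ref{lem:ker} and Proposition \ref{prop:otm}(i). The difference is therefore $K_M^0[q+D_1]-K_M^0[q]+O(v^{M-1+o(1)}\eps)$. As $K_M^0$ preserves the polynomials of degree at most $2$, \eqref{prem} follows.

\emph{Separation of the two effects.} Let $\omega$ be smooth with compact support. We add \eqref{time} and \eqref{prem}, integrate by parts against $\omega'''$, and use \eqref{small}. Since $v^3=o(v^M\eps)$, we find
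\[
\tfrac12v^{1-j}\Big(\int\omega'''\chi_j^{(7)}+o(1)\Big)+(-1)^M\eps\Big(\int\omega'''\zeta^{(M)}+o(1)\Big)=0,
\]
where the first term is absent if $j$ does not exist. Because of the logarithm in $\eps$, the ratio $v^{1-j}/\eps$ tends either to $0$ or to $+\infty$. The second possibility would make $\chi_j$ a polynomial. So $\int\omega'''\zeta^{(M)}=0$ for all $\omega$. Then $\zeta$ is a bounded polynomial, hence a constant, and we conclude by Remark \ref{rem:const}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:last}]
Let $\bar E(y,x)$ be the price of the European Call for $\eta$. By \eqref{euro},
\[
\bar E(y,x)=e^{-r(T-\vartheta(T))}E(\vartheta(T),xe^{-\lambda(T)},y).
\]
Since $e^{(r-\delta)t}\bar S_t$ is a martingale, Jensen's inequality gives $\bar E(y,x)\le c_\eta(T,y,x)\le C\bar E(y,x/C)$. So $\log c_\eta\sim-F(x)^2/2\vartheta(T)$ as $x\to\infty$, whereas $\log P_\sigma\sim-F(x)^2/2T$. Hence $\vartheta(T)=T$ and $\lambda(T)=0$. The European prices coincide, and so do the two early exercise premiums.

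In the clock $\vartheta$, the dual Call is an option on the time-homogeneous process $\tilde S$, with payoff $(e^{-r(t-\vartheta)}y-e^{-\delta(t-\vartheta)}x)^+$. In its obstacle problem and its premium formula, the rate $ry-\delta x$ is replaced by
\[
\big(re^{-r(t-\vartheta)}y-\delta e^{-\delta(t-\vartheta)}x\big)/\vartheta'(t).
\]
Let $\gamma=1/\vartheta'(T)$ and $s=T-\vartheta$. We have $t-\vartheta=O(s)$, and $t-\vartheta=O(s^2)$ if $\gamma=1$. After the change of num\'eraire \eqref{num} and division by $\gamma$, we obtain problem \eqref{obst} for $\check\sigma$, perturbed as in Remark \ref{rem:pert}. The proof of Proposition \ref{prop:otm}(iv) applies to it, uniformly in the strike.

Fix $y$, let $x\to\infty$, and set $v_1=(F(x)-F(\kappa y))/T$ and $v_2=(F(x/\kappa)-F(y))/T$. The equality of the premiums becomes
\begin{equation}\label{eqprem}
\frac{E(T,x,\kappa y)}{v_1^2}\Big(1-\frac{c_1(r-\delta)/\sigma(\kappa y)+o(1)}{v_1}\Big)=\gamma\,\frac{\kappa E(T,x/\kappa,y)}{v_2^2}\Big(1-\frac{\varrho}{v_2}\Big).
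\end{equation}
Here $\varrho=O(1)$, and $\varrho=c_1(r-\delta)/\sigma(x/\kappa)+o(1)$ if $\gamma=1$.

Taking logarithms and using Proposition \ref{prop:otm}(i), we get $v_1^2-v_2^2=O(1)$, so $v_1-v_2\to0$. This means that $F(y)-F(\kappa y)=\lim_{x\to\infty}(F(x/\kappa)-F(x))$ for every $y$. Differentiating in $y$ gives $\sigma(\kappa y)=\sigma(y)$. Consequently $v_1=v_2$ and $E(T,x,\kappa y)=\kappa E(T,x/\kappa,y)$. The leading order of \eqref{eqprem} now gives $\gamma=1$. Since $c_1\ne0$, the next order gives $\sigma(y)=\lim_{x\to\infty}\sigma(x)$ for every $y$.
\end{proof}

\section{Non-constant self-dual volatilities in the perpetual case}

Let $G(\Delta)=2(1-e^{-\Delta})(re^\Delta-\delta)$. We recall two results of \cite{AJ} (Proposition 3.5 and Theorem 4.1). The perpetual boundary $x^*$ is the only solution of
\begin{equation}\label{ode}
(x^*)'(y)=\frac{x^*\sigma(x^*)^2}{y\,G(\log(y/x^*))}
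\end{equation}
for which $x^*(y)/y$ stays in a compact subset of $(0,\min(1,r/\delta))$. The perpetual dual of $\sigma$ is $\tilde\sigma(y)=G(\log(y/x^*))/\sigma(x^*)$.

We solve $\tilde\sigma=\sigma$ by bifurcation from the constants. For $\delta=r$, the equation that arises is of the same kind as the one for the self-B\"acklund curves of Bialy, Bor and Tabachnikov \cite{BBT}.

\begin{proposition}
For all $r>0$ and $\delta\ge0$, there is a non-constant $\sigma$ satisfying $\Hi$, with $z\mapsto\sigma(e^z)$ periodic, that is its own dual for $T=+\infty$.
\end{proposition}

\begin{proof}
We look for a smooth increasing function $\ell(t)=\Delta t+p(t)$, with $p$ periodic and non-constant, and a constant $d>0$ such that
\begin{equation}\label{delay}
\ell'(t+\tfrac12)\,\ell'(t-\tfrac12)=d^2\,G\big(\ell(t+\tfrac12)-\ell(t-\tfrac12)\big).
\end{equation}
Given such a function, set $\sigma(e^{\ell(t)})=\ell'(t)/d$ and $x^*(e^{\ell(t+1/2)})=e^{\ell(t-1/2)}$. Then $(x^*)'=x^*\sigma(x^*)/(y\sigma(y))$ and $\sigma(y)\sigma(x^*)=G(\log(y/x^*))$. So $x^*$ solves \eqref{ode} with the required bounds, and $\tilde\sigma=\sigma$.

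For large $\Delta$, the function $R(\Delta)=2G(\Delta)/(\Delta G'(\Delta))$ is positive, has a negative derivative and tends to $0$. Let $\theta=\pi(1+1/k)$ with $k$ large and odd. There is a large $\Delta_0$ with $\tan\theta=\theta R(\Delta_0)$. The numbers $\cos n\theta$ take finitely many values, all nonzero. So $\tan n\theta=n\theta R(\Delta_0)$ holds for finitely many $n\ge1$. Replacing $\theta$ by the largest such multiple, we may assume that it holds for $n=1$ only.

Let $\Phi(\Delta,p)$ be the logarithm of the ratio of the two sides of \eqref{delay}, taken modulo constants. Among functions of period $\pi/\theta$, it maps small odd $p\in H^2$ smoothly to even functions in $H^1$, and $\Phi(\Delta,0)=0$. Its derivative at $p=0$ is
\[
\sin(2n\theta t)\mapsto\frac{4\cos n\theta}\Delta\Big(n\theta-\frac{\tan n\theta}{R(\Delta)}\Big)\cos(2n\theta t).
\]
At $\Delta_0$, these multipliers have modulus comparable to $n$ for $n\ge2$. The one for $n=1$ vanishes and has a nonzero derivative in $\Delta$. The theorem of Crandall and Rabinowitz on bifurcation from a simple eigenvalue \cite{CR} gives zeros of $\Phi$ near $(\Delta_0,0)$ with $p\ne0$.

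Finally, the operator $f\mapsto f(\cdot+\frac12)+f(\cdot-\frac12)$ has multipliers $2\cos n\theta$, so it is invertible on each periodic Sobolev space. By \eqref{delay}, $\log\ell'$ is as regular as $p$. Hence $\ell$ is smooth.
\end{proof}

\section{Conclusions and further developments}

The duality of Alfonsi and Jourdain is specific to perpetual options. At a finite maturity, the American Put prices of a local volatility model are in general not the Call prices of another one. So the calibration procedure of \cite{AJ} cannot be transposed through a dual model.

Two cases are not settled. The first is that of time-dependent duals which are less regular than in Theorem \ref{thm:main}: not smooth when $\delta\le r$, or not analytic when $\delta>r$. Such a dual could only exist at a maturity $T\ge T_0$ for which $\int_{x^*(T,y)}^y\frac{dz}{z\sigma(z)}$ is independent of $y$. We do not know whether a non-constant volatility can have this property at a finite maturity. The second is the classification of the time-dependent primal volatilities that have a dual. Those depending on time alone do, and we conjecture that under $\Hi$ there are no others.

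\end{document}
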